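\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{Stability of synchronous states in a Kuramoto-type model with generic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider phase oscillators that contribute to a common mean field, and respond to it, with individual factors and phase shifts. The uniformly rotating states of this model are known in a parametric form. We express their characteristic equation through the function that defines this parametric solution. For independent parameters, with a log-concave distribution of the logarithm of the coupling factor, we prove that no rotating state has an unstable eigenvalue if the Cauchy transform of the frequency distribution is a convex map. This holds for every coupling strength, phase shift and intensity of Cauchy noise, and convexity is necessary for it. Gaussian, Lorentzian, uniform and identical frequencies are covered. For Gaussian and Lorentzian frequencies we also prove nonlinear exponential stability, which persists under weak Gaussian noise.
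\end{abstract}
\maketitle

\textbf{A self-consistency equation tells which synchronous states of an oscillator ensemble exist, but only the stable ones can be observed. With a phase shift in the coupling, stability is delicate even for a single-humped distribution of frequencies, and for oscillators with different coupling factors it has mostly been judged by empirical rules. Here we give two conditions, one on the frequencies and one on the coupling factors, under which the whole family of synchronous states is stable. The first says that the linear response of the ensemble traces a convex curve. The second is met by the gamma, lognormal and power laws. We treat the linear problem first, then nonlinear terms and noise, and finally give examples, including an instability that occurs when the second condition fails.}

\section{Introduction}

In the Kuramoto and Kuramoto-Sakaguchi models \cite{K84,SK86} all oscillators are coupled to the mean field in the same way. Vlasov, Macau and Pikovsky \cite{VMP14} allowed individual coupling factors and phase shifts, and found the uniformly rotating states in a parametric form, with and without noise. They did not analyze the stability of these states. Iatsenko \textit{et al.} \cite{I13,I14} studied the noise-free model and proposed stability conditions, which they describe as empirical and not always valid.

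Rigorous results concern mainly equal coupling factors. For zero phase shift and an even unimodal frequency density, Mirollo and Strogatz \cite{MS07} excluded unstable eigenvalues. Dietert, Fernandez and G\'erard-Varet \cite{DFG18} showed that a spectral condition implies nonlinear stability, and verified it in that case (see also \cite{DF18}). For nonzero phase shift, Omel'chenko and Wolfrum \cite{OW12,OW13} derived a parametric solution and the characteristic equation, and found that unimodality no longer guarantees stability. The Lorentzian case reduces to one ordinary differential equation \cite{OA08}. The vicinity of the threshold is treated in \cite{Ch16,KS26}, and the branch for uniform frequencies is computed in \cite{P26}. We know of no proof of stability for all couplings and phase shifts for Gaussian frequencies, even with equal coupling factors.

In this paper we give such a proof for a class of distributions that includes both noise-free examples with independent parameters in \cite{VMP14}, and we show that the condition on the frequencies is sharp. The main step is to prove that a ratio of two response functions has a positive real part. For this we combine a contour deformation with two tools from other fields: the localization method of Fradelizi and Gu\'edon \cite{FG04}, and the convolution theorem of Ruscheweyh and Sheil-Small \cite{RS73}.

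\section{Basic model}

The model of \cite{VMP14} can be written as
\begin{equation}
\dot\vp_i=\w_i+A_i\im(He^{-\ii\vp_i})+\sqrt D\,\xi_i+\xi_i^{C},\qquad
H=\frac{\e e^{-\ii\delta}}{N}\sum_{j=1}^N B_je^{\ii(\vp_j-\psi_j)},
\end{equation}
with $A_i,B_j>0$ and Gaussian noises $\av{\xi_i(t)\xi_j(t')}=2\delta_{ij}\delta(t-t')$. We have added independent Cauchy noises $\xi_i^C$ of intensity $\gamma\ge0$ \cite{TP20}. The original model is the case $\gamma=0$.

We work in the limit $N\to\infty$. Let $\mu(d\w,dA)$ be the complex measure obtained by weighting the distribution of the parameters with $Be^{-\ii\psi}$ and integrating out $B$ and $\psi$. We assume $\int(1+A)\,d|\mu|<\infty$. Let $Z_n$ be the average of $e^{\ii n\vp}$ at given $\w$ and $A$ (with the same weight, if the phases are correlated with $B,\psi$). In a frame rotating with frequency $\W$,
\begin{equation}\label{hier}
\dot Z_n=-n(\sigma+nD)Z_n+\frac{nA}{2}\bigl(HZ_{n-1}-\bar HZ_{n+1}\bigr),\qquad
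H=\e e^{-\ii\delta}\!\int Z_1\,d\mu ,
\end{equation}
where $n\ge1$, $Z_0=1$, $\sigma=s-\ii\w$ and $s=\gamma+\ii\W$.

A rotating state has $H=Q>0$ and stationary moments $Z_n^*$. With $F(s,Q)=\int Z_1^*\,d\mu\neq0$, the parametric solution of \cite{VMP14} reads
\begin{equation}\label{par}
\e=Q/|F|,\qquad \delta=\arg F .
\end{equation}
For $D=0$ we have $Z_n^*=z^n$, where
\begin{equation}
z=\frac{\eta-\sigma}{a}=\frac{a}{\eta+\sigma},\qquad \eta=\sqrt{\sigma^2+a^2},\qquad a=AQ .
\end{equation}
We write $\HH$ for the open right half-plane. For $\sigma\in\HH$ the principal root is taken, and
\begin{equation}\label{bounds}
|z|<1,\qquad \re z>0,\qquad \re\eta\ge\re\sigma,\qquad |z|\le\frac{a}{\max(|\sigma|,2\re\sigma)} .
\end{equation}
The values at $\gamma=0$ are defined by continuity. This places the locked oscillators at their stable positions, as in \cite{VMP14}.

\section{Stability condition and its relation to the parametric solution}\label{sec:char}

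Let $D=0$ and $H=Q(1+q)$, with small $q=q_1+\ii q_2$. The linearization of (\ref{hier}) is solved by the increments $nz^{n-1}Y$ of $Z_n$, where
\[
\dot Y=-\eta Y+z(\sigma q_1+\ii\eta q_2).
\]
Other solutions with the same $q$ differ from this one by a perturbation that is only transported by the unperturbed phase dynamics. After a Laplace transform,
\begin{equation}\label{lin}
q-F^{-1}\!\int Y d\mu=F^{-1}\bigl[(\la M+P)q_1+\ii\la Mq_2\bigr],
\end{equation}
with the response functions
\begin{equation}
M=\int\frac{z}{\la+\eta}\,d\mu,\qquad P=\int\frac{az^2}{\la+\eta}\,d\mu .
\end{equation}
The real and imaginary parts of (\ref{lin}) define a $2\times2$ matrix $\Delta(\la)$ acting on $(q_1,q_2)$. With the notation $X^\#(\la)=\overline{X(\bar\la)}$ and $T=P/M$,
\begin{equation}\label{E}
\det\Delta=\frac{\la E(\la)}{2|F|^2},\qquad
E=2\la MM^\#+PM^\#+P^\#M=MM^\#(2\la+T+T^\#).
\end{equation}
The factor $\la$ reflects the rotational symmetry. For equal coupling factors this is the characteristic function of \cite{OW13,DFG18}. We call the state \emph{spectrally stable} if $E\ne0$ for $\re\la>0$, and \emph{strictly stable} if $E\ne0$ for $\re\la\ge0$.

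The next statement shows that $F$ determines $E$ for any joint distribution of the parameters. Subscripts denote derivatives.

\begin{proposition}\label{prop}
Let $\gamma>0$ and $\re\la\ge0$. Then
\begin{align*}
M&=-F_s-\la\int_0^{\pi/2}(1-\cos\alpha)\,F_{ss}\,d\alpha,\\
\la M+P&=F-QF_Q-\la\int_0^{\pi/2}(1-\cos\alpha)\bigl[F_s+Q\sin\alpha\,F_{sQ}+\la\cos\alpha\,F_{ss}\bigr]d\alpha ,
\end{align*}
where the integrands are evaluated at $(s+\la\cos\alpha,\,Q\sin\alpha)$. The Jacobian of (\ref{par}) is
\begin{equation}\label{J}
J=\frac{\partial(\ln\e,\delta)}{\partial(\W,Q)}=\frac{E(0)}{2Q|F|^2},
\end{equation}
and if $J<0$, then $E$ has a positive real root.
\end{proposition}

\begin{proof}
We have $z_\sigma=-z/\eta$, $z_{\sigma\sigma}=a/\eta^3$ and $az_a=-\sigma z_\sigma$. For positive $\sigma$ and $\la$, the substitution $\cos\alpha=t/(1+t)$ gives
\begin{multline*}
\int_0^{\pi/2}(1-\cos\alpha)\,z_{\sigma\sigma}(\sigma+\la\cos\alpha,a\sin\alpha)\,d\alpha\\
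=\int_0^\infty\frac{a\,dt}{[\eta^2+2(\eta^2+\sigma\la)t+(\sigma+\la)^2t^2]^{3/2}}=\frac{z}{\eta(\la+\eta)} .
\end{multline*}
This identity extends analytically to $\sigma\in\HH$, $\re\la\ge0$. Since $z/(\la+\eta)=-z_\sigma-\la z/[\eta(\la+\eta)]$, integration over $\mu$ yields the first formula. For the second, write $\la M+P=F-\int\sigma z(\la+\eta)^{-1}d\mu$, and use $\sigma z_{\sigma\sigma}=-z_\sigma-az_{\sigma a}$ at the shifted arguments.

At $\la=0$ we get $M=\ii F_\W$ and $P=F-QF_Q$, so differentiating $\ln(F/Q)=-\ln\e+\ii\delta$ gives (\ref{J}). Finally, $E$ is real for real $\la$, and $\la E\to2|F|^2>0$ as $\la\to+\infty$.
\end{proof}

For $\gamma=0$ and $\re\la>0$, the functions $M$ and $P$ follow by passing to the limit. The inequality $J>0$ is the determinant condition among the empirical rules of \cite{I13,I14}. It is not sufficient in general (Sec.~\ref{sec:ex}).

\section{Case without Gaussian noise}

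\subsection{Independent parameters}

From now on $\mu=g(d\w)\,p(dA)$, where $g$ and $p$ are probability measures; a constant complex factor is absorbed in $\e e^{-\ii\delta}$. This holds if $\w$, $A$ and the pair $(B,\psi)$ are independent. It also allows $B$ to depend on $A$, in which case $p$ is the $B$-weighted distribution. Angular brackets denote averages over $p$. Define the Cauchy transform
\[
G(s)=\int\frac{g(d\w)}{s-\ii\w},\qquad s\in\HH .
\]
Our two conditions are the following.
\begin{itemize}
\item[(L)] Under $p$, the variable $\ln A$ is constant or has a log-concave density.
\item[(C)] $\re\bigl[G''(s)\overline{G'(s)}\bigr]\le0$ for all $s\in\HH$.
\end{itemize}
We will see that (C) holds exactly when $G$ maps $\HH$ conformally onto a convex domain.

\begin{theorem}\label{th1}
Let $D=0$ and assume (L).
\begin{itemize}
\item[(a)] If (C) holds, every rotating state is spectrally stable, for all $\e$, $\delta$ and $\gamma\ge0$.
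\item[(b)] If in addition $\av{A^3}<\infty$, and either $\gamma>0$ or $g$ is Gaussian, every rotating state is strictly stable.
\item[(c)] If (C) fails and $\av{A^3}<\infty$, then for some $\e$, $\delta$ and $\gamma>0$ there is a rotating state with a positive real eigenvalue.
\end{itemize}
\end{theorem}

By (\ref{E}), stability follows once $M\ne0$ and $\re T\ge0$. We establish this by averaging first over $A$ and then over $\w$.

In this section, limits $s\to\infty$ are taken in sectors $|\arg s|\le\text{const}<\pi/2$. We use two standard facts about a function $W$ analytic in $\HH$ with $\re W\ge0$. If $W$ is not constant, then $\re W>0$. If $W(s)/s\to c>0$, then $\re W\ge c\re s$ (Julia's lemma).

\subsection{Averaging over the coupling factors}

Let $F_0$, $M_0$, $P_0$, $T_0$ denote $F$, $M$, $P$, $T$ for $g$ concentrated at $\w=0$, so that $\sigma=s$. Since $az=\eta-s$,
\begin{equation}\label{FM}
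F_0=(s+\la)M_0+P_0 .
\end{equation}

\begin{lemma}\label{l1}
Assume (L), $s\in\HH$ and $\re\la\ge0$. Then $\re(M_0/F_0)>0$ and $\re T_0\ge0$.
\end{lemma}

\begin{proof}
We first show that $\re(M_0/F_0)\ge0$. For real $s$ this is clear, because $z>0$. By conjugation we may assume $\beta=\arg s\in(0,\pi/2)$. By truncation we may assume that $x=\ln a$ lies in a compact interval $I$.

Continue $z$ and $\eta$ to the strip $x=x_1+\ii x_2$, $0\le x_2\le\beta$. With $u=e^x/s$ we have $\eta=s\sqrt{1+u^2}$ and $z=u/(1+\sqrt{1+u^2})$, so in the strip
\begin{equation}\label{strip}
\re\eta>0,\qquad z\ne0,\qquad x_2-\beta\le\arg z\le0 .
\end{equation}
Moreover, $z\sim u/2$ as $x_1\to-\infty$ and $z\to1$ as $x_1\to+\infty$. On the real axis $d\ln z/dx=s/\eta$ has a positive imaginary part, so $\arg z$ increases strictly from $-\beta$ to $0$. Put $\chi=-\arg F_0\in(0,\beta)$ and, for real $x$,
\[
c(x)=\im(e^{\ii\chi}z),\qquad k(x)=\re\frac{e^{\ii\chi}z}{\la+\eta}.
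\]
The function $c$ changes sign once, from negative to positive, and $\av c=0$. We must show $\av k\ge0$.

\emph{Reduction to power laws.} We follow the localization argument of \cite{FG04}. The log-concave probability measures on $I$ that annihilate $c$, point masses included, form a weakly compact set. By the Krein-Milman and Milman theorems, the mean of $k$ is minimized by a member that is not a mixture of two different members. If it is a point mass, then $e^{\ii\chi}z>0$ there, and $k>0$.

Otherwise let $\rho$ be its density, take $x_0$ inside its support, and put $\ell_\kappa=\frac12\rho(x_0)e^{\kappa(x-x_0)}$. As $\kappa\to\pm\infty$, the integral $\int c\min(\rho,\ell_\kappa)dx$ tends to the integrals of $c\rho$ over $x>x_0$ and $x<x_0$. These are nonzero and opposite, so the integral vanishes for some $\kappa$. The functions $\min(\rho,\ell_\kappa)$ and $(\rho-\ell_\kappa)_+$ are then log-concave, annihilate $c$, and add up to $\rho$. By extremality they are proportional to $\rho$. Hence $\rho\propto e^{\kappa x}$ on an interval $[x_-,x_+]$.

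\emph{A path of constant phase.} Put
\[
\Phi(x)=\int_{x_-}^xe^{\ii\chi+\kappa x'}z\,dx',\qquad V=\im\Phi .
\]
On the real axis, $V$ has simple zeros at $x_\pm$, is negative between them, and increases away from them outside. Also $\Phi(x_+)>0$. In the strip,
\[
\partial V/\partial x_1=|\Phi'|\sin\vartheta,\qquad \vartheta=\chi+\kappa x_2+\arg z .
\]
Let $y=\min(\beta,\pi/(2|\kappa|))$. We claim that $V>0$ on the line $x_2=y$, and also for $0\le x_2\le y$ when $|x_1|$ is large. At an end of the strip where $\Phi'$ decays exponentially, $V$ tends uniformly to its limit along the real axis, which is positive. There are three cases.

If $-1<\kappa<0$, then $\Phi'$ decays at both ends and $y=\beta$. By (\ref{strip}), $\vartheta$ is constant on the upper line. So $V$ is monotone there, and hence positive.

If $\kappa\ge0$, then $\Phi'$ decays at the left end. On the upper line $\vartheta$ equals $\chi+\kappa\beta$ or $\pi/2+\chi+\arg z$. Both lie in $(0,\pi)$, so $V$ increases there and is positive. At the right end $\vartheta\to\chi+\kappa x_2\in[\chi,\chi+\pi/2]$ and $|\Phi'|$ stays away from zero, so $V\to+\infty$.

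If $\kappa\le-1$, then $\Phi'$ decays at the right end. On the upper line $\vartheta$ equals $\chi+\kappa\beta$ or $-\pi/2+\chi+\arg z$. Both lie in $(-\pi,0)$, so $V$ decreases there and is positive. At the left end $\vartheta\to\chi-\beta+(\kappa+1)x_2\in[\chi-\beta-\pi/2,\chi-\beta]$ and $|\Phi'|$ stays away from zero, so $V\to+\infty$.

Thus on the boundary of a long rectangle of height $y$, the function $V$ vanishes only at $x_\pm$. Since $\Phi'\neq0$, its zero set contains a smooth arc from $x_-$ to $x_+$, along which $\Phi$ is real and increasing. By Cauchy's theorem and (\ref{strip}),
\[
\int_{x_-}^{x_+}k\,e^{\kappa x}dx=\int_{\rm arc}\re\frac1{\la+\eta}\,d\Phi>0 .
\]
This proves $\re(M_0/F_0)\ge0$.

\emph{Conclusion.} By (\ref{bounds}) and dominated convergence, $sM_0/F_0\to1$ as $s\to\infty$. So $\re(M_0/F_0)>0$, and Julia's lemma gives $\re(F_0/M_0-s)\ge0$. At fixed $s$ we have $F_0/(\la M_0)\to1$ as $\la\to\infty$. Julia's lemma in the variable $\la$ now gives $\re(F_0/M_0-s-\la)\ge0$. By (\ref{FM}), this is $\re T_0\ge0$.
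\end{proof}

\subsection{Averaging over the frequencies}

Write $(g*f)(s)=\int f(s-\ii\w)g(d\w)$, so that $F=g*F_0$, $M=g*M_0$ and $P=g*P_0$. Call a function \emph{tame} if it is analytic in $\HH$ and bounded in every half-plane $\re s\ge c>0$. Call $f$ \emph{admissible} if it is analytic and has no zeros in $\HH$, $\re(f'/f)\le0$, and for $j=1$ or $j=2$ the function $s^jf$ is tame and has a nonzero limit as $s\to\infty$. Then $-sf'/f\to j$, and $s^j(g*f)$ has the same limit as $s^jf$.

We use the following theorem of Ruscheweyh and Sheil-Small \cite{RS73}, in which $\odot$ is the coefficientwise product of power series. \emph{Let $\phi_1$ be convex univalent and $\phi_2$ starlike univalent in the unit disk, both vanishing at $0$, and let $h$ be analytic there with $\re h>0$. Then $\phi_1\odot\phi_2$ is starlike univalent, and $\re\{[\phi_1\odot(\phi_2h)]/[\phi_1\odot\phi_2]\}>0$.}

\begin{lemma}\label{l2}
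Assume (C). Let $f$ be admissible, let $\re h\ge0$ in $\HH$, and let $fh$ be tame. Then in $\HH$
\[
g*f\ne0,\qquad \re\frac{g*(fh)}{g*f}\ge0 .
\]
\end{lemma}

\begin{proof}
By dominated convergence and Hurwitz's theorem it suffices to treat $j=2$ and bounded $h$ with $\re h>0$. Indeed, for $j=1$ replace $f$ by $f/(1+ts)$, and in general replace $h$ by $(h+t)/(1+th)$; then let $t\to0+$.

For $L>0$ and $|\zeta|<1$ put $S=L(1-\zeta)/(1+\zeta)$ and
\[
\phi_1(\zeta)=G(S)-G(L),\qquad \phi_2(\zeta)=\frac{4\zeta}{(1+\zeta)^2}f(S).
\]
With $m=-f'/f$ evaluated at $S$,
\begin{equation}\label{star}
2L\,\zeta\phi_2'/\phi_2=L^2m+(2S-S^2m).
\end{equation}
By Julia's lemma, $1/m=S/2+n$ with $\re n\ge0$. Hence $2S-S^2m=[1/(4n)+1/(2S)]^{-1}$ (or $0$, if $n\equiv0$) has a nonnegative real part. So $\phi_2$ is starlike.

Under (C), $G'$ has no zeros, since $G''/G'$ takes all large values near a zero. Also $-sG''/G'\to2$. The same calculation with $G'$ in place of $f$ shows that $\zeta\phi_1'$ is starlike, that is, $\phi_1$ is convex. Conversely, if $G$ is a convex map, dividing (\ref{star}) for $f=G'$ by $L^2$ and letting $L\to\infty$ gives (C).

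Now fix $0<c<\re s$. The integral representation of $\odot$ reads
\begin{multline*}
\frac L2\,[\phi_1\odot(\phi_2\,h(S))](e^{-2s/L})\\
=\frac1{2\pi}\int_{-\pi L/2}^{\pi L/2}\phi_1\bigl(e^{-2(s-c+\ii y)/L}\bigr)\,(\phi_2\,h(S))\bigl(e^{-2(c-\ii y)/L}\bigr)\,dy .
\end{multline*}
At $\zeta=e^{-2u/L}$ we have $S=L\tanh(u/L)\to u$ as $L\to\infty$, and $\re S\ge L\tanh(\re u/L)$. So the factor $\phi_1$ is bounded, uniformly for large $L$. For $u=c-\ii y$ we have $|\phi_2|\le C|L\sinh(u/L)|^{-2}\le C'|u|^{-2}$. The integral therefore converges, locally uniformly in $s$, to
\[
\frac1{2\pi}\int G(s-c+\ii y)\,(fh)(c-\ii y)\,dy=[g*(fh)](s),
\]
where the equality is Cauchy's formula. The same holds with $h=1$. The cited theorem and Hurwitz's theorem finish the proof.
\end{proof}

For Gaussian $g$, which satisfies (C) (Sec.~\ref{sec:ex}), we also need the boundary $\gamma=0$. Let $g_\tau$ be the centered Gaussian law of variance $2\tau$. Shifting the integration line into $\HH$ shows that, for tame $f$, the function $g_\tau*f$ is entire in $s$ and obeys the heat equation $\partial_\tau=\partial_\W^2$. The same shift continues $M$ and $P$ to all $\la$.

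\begin{lemma}\label{l3}
In Lemma~\ref{l2} let $g=g_\tau$, $v=g*f$ and $m=-v'/v$. On the imaginary axis $v\ne0$ and $\re m>0$. If $g*(fh)$ is not identically zero, it has no zeros on this axis.
\end{lemma}

\begin{proof}
Lemma~\ref{l2} with $h=-f'/f$ gives $\re m\ge0$ in $\HH$. This excludes zeros of $v$ on the axis, near which $\re m$ would tend to $-\infty$ from the right. On the axis $m=m_1+\ii m_2$ obeys $m_\tau=m_{\W\W}-\ii(m^2)_\W$, so that
\[
\partial_\tau m_1=\partial_\W^2m_1+2\partial_\W(m_1m_2),\qquad m_1\ge0 .
\]
If $m_1$ vanished at one point, the strong maximum principle would make it vanish for all $\W$ at that $\tau$. Then $\re m$ would be a multiple of $\re s$, so $m$ would be affine, contrary to $sm\to j$. Thus $m_1>0$.

The ratio $r=[g_\tau*(fh)]/v$ satisfies $\re r\ge0$ and $r_\tau=r_{\W\W}+2mr_s$. Suppose that $r$ vanishes at a point of the axis, but not identically in $s$. Since $\re r\ge0$ to the right of this point, the zero is simple and $r_s$ is real and positive there. The point is also a minimum of $\re r$ in $(\W,\tau)$, so $\re r_\tau=0$ and $\re r_{\W\W}\ge0$. This contradicts $\re(mr_s)>0$.
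\end{proof}

\subsection{Stability of the whole family}

\begin{proof}[Proof of Theorem~\ref{th1}]
(b) Fix $\la$ with $\re\la\ge0$. By (\ref{bounds}) and dominated convergence, as $s\to\infty$,
\begin{equation}\label{asy}
sF\to Q\av A/2,\qquad s^2M\to Q\av A/2,\qquad s^3P\to Q^3\av{A^3}/4 ,
\end{equation}
and likewise for $F_0$, $M_0$, $P_0$. So $T_0$ is not constant, and $\re T_0>0$. The function $F_0$ is admissible with $j=1$, by (\ref{bounds}) and Lemma~\ref{l1}, because $-F_0'$ is $M_0$ at $\la=0$.

For any purely imaginary $w$, Eq.~(\ref{FM}) gives the factorization
\begin{equation}\label{key}
P_0+wM_0=fh,\qquad f=\frac{F_0}{s+\la-w},\qquad h=\Bigl[\frac1{T_0+w}+\frac1{s+\la-w}\Bigr]^{-1}.
\end{equation}
Here $f$ is admissible with $j=2$, $\re h>0$, and $fh$ is tame. By Lemma~\ref{l2}, $(P+wM)/(g*f)$ is analytic in $\HH$ with a nonnegative real part. By (\ref{asy}) it is not identically zero, so it has no zeros.

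Thus $M$ and $P$ have no common zeros, and the meromorphic function $T$ omits the imaginary axis. It then has no poles. Since $\re T>0$ for large real $s$, we conclude that
\begin{equation}\label{pos}
M\ne0,\qquad \re T>0\qquad(s\in\HH,\ \re\la\ge0).
\end{equation}
With (\ref{E}) this proves strict stability for $\gamma>0$.

For Gaussian $g$, apply Lemma~\ref{l3} to (\ref{key}), and also to $f=F_0$, $h=M_0/F_0$. It shows that $P+wM\ne0$ and $M\neq0$ on the axis $\gamma=0$. Hence (\ref{pos}) holds there too.

(a) Restrict $p$ to $A\le n$, which preserves (L), and replace $\gamma$ by $\gamma+1/n$. As $n\to\infty$, the functions $M$ and $P$ converge locally uniformly in $\re\la>0$. The limit $M$ is not identically zero, because $\la M\to F\ne0$. By (\ref{pos}) and Hurwitz's theorem, $M\ne0$ and $\re T\ge0$. So $E\ne0$ for $\re\la>0$.

(c) Choose $s=\gamma+\ii\W\in\HH$ with $\re(G''\overline{G'})>0$. At $\la=0$ and as $Q\to0$, dominated convergence gives $M/Q\to-\av AG'/2$ and $P/Q^3\to\av{A^3}G''/8$. Therefore
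\[
E(0)/Q^4\to-\tfrac18\av A\av{A^3}\re(G''\overline{G'})<0 .
\]
Since $\re F>0$, Eq.~(\ref{par}) defines a rotating state. For small $Q$ it has $J<0$, and Proposition~\ref{prop} applies.
\end{proof}

The quantity in (c) is essentially the cubic coefficient of the known expansion at the threshold \cite{OW13,KS26}. Part (a) says that this local test, if passed at every noise level, controls the states at all amplitudes.

\begin{corollary}
Under the assumptions of Theorem~\ref{th1}(b), for each $|\delta|<\pi/2$ there is a unique $\W_c$ with $\arg G(\gamma+\ii\W_c)=\delta$. Put $\e_c=2/(\av A|G(\gamma+\ii\W_c)|)$. For $\e>\e_c$ there is exactly one rotating state, and its amplitude grows strictly with $\e$, starting from zero. There is none if $\e\le\e_c$ or $\cos\delta\le0$.
\end{corollary}

\begin{proof}
We have $\re F>0$, which gives the last assertion for $\cos\delta\le0$. By Lemmas~\ref{l2} and \ref{l3}, $m=-F_s/F$ has a positive real part, and $sm\to1$. The Herglotz representation then gives $\int\re m\,d\W=\pi$. Since $\partial_\W\arg F=-\re m$, the angle $\arg F$ decreases strictly from $\pi/2$ to $-\pi/2$. The same argument applies to $G$, the limit of $2F/(Q\av A)$ as $Q\to0$.

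So each $Q>0$ and $\delta$ determine a unique $\W$, which tends to $\W_c$ as $Q\to0$. Along this curve $d\ln\e/dQ=J/\re m$, and $J>0$ by (\ref{E}), (\ref{J}) and (\ref{pos}). Finally, $\e\to\e_c$ as $Q\to0$, and $\e\ge Q$.
\end{proof}

\section{Nonlinear stability in the presence of noise}

We now return to the full system (\ref{hier}), with $D\ge0$. For $\gamma>0$ put $b=\gamma$, and measure the initial perturbation by
\begin{equation}\label{d}
d=\int\sup_{n\ge1}|Z_n(0)-Z_n^*|\,d|\mu| .
\end{equation}
This is small if the perturbation is small in total variation.

For $\gamma=0$ and Gaussian $g$, relaxation is due to Landau damping, and we assume analyticity as in \cite{DFG18}. Fix $b>0$. We require the $Z_n(0)$ to be analytic in $0<\im\w<b$, continuous in the closed strip, and bounded there uniformly in $n$, $\w$ and $A$. The integral (\ref{d}) is then taken along $\im\w=b$. An example is the rotating state belonging to slightly different parameters.

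\begin{theorem}\label{th2}
Assume (L), (C) and $\av{A^6}<\infty$, and let $\gamma>0$ or $g$ be Gaussian. For any $\W$ and $Q>0$ there are $D_0,d_0,\nu,C>0$ with the following property. Let $0\le D\le D_0$, and let $\e,\delta$ be given by (\ref{par}) at this $D$. Then every solution of (\ref{hier}) with bounded moments and $d\le d_0$ satisfies
\[
|H(t)-Qe^{\ii\Theta}|\le C\,d\,e^{-\nu t}
\]
for some constant phase $\Theta$.
\end{theorem}

\begin{proof}
We use the M\"obius form of the phase dynamics \cite{MMS09} and, as in \cite{DF18}, a Volterra equation for the mean field. Constants $C$ do not depend on small $D$.

\emph{Loss of memory.} For $\re\sigma\ge0$ consider the Stratonovich equation in the unit disk
\begin{equation}\label{ric}
\dot\zeta=(-\sigma+\ii\sqrt D\,\xi)\zeta+\tfrac A2(H-\bar H\zeta^2).
\end{equation}
The expectations $\EE\zeta^n$ obey (\ref{hier}). If $\zeta'$ solves the variational equation, then
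\begin{equation}\label{contr}
\frac d{dt}\ln\frac{|\zeta'|}{1-|\zeta|^2}=-\re\sigma\,\frac{1+|\zeta|^2}{1-|\zeta|^2}\le-\re\sigma .
\end{equation}
The flow from time $0$ to $t$ is a M\"obius map
\[
\zeta\mapsto y_0+\frac{y_1\zeta}{1-c\zeta}=\sum_{n\ge0}y_n\zeta^n .
\]
Here $|c|\le\tanh(\frac A2\int_0^t|H|)<1$, because $c$ solves a Riccati equation of the same type backward in time. Applying (\ref{contr}) to the initial point $\bar c$ gives $|y_1|\le(1-|c|^2)e^{-t\re\sigma}$, and hence
\begin{equation}\label{mem}
\sum_{n\ge1}|y_n|\le2e^{-t\re\sigma}.
\end{equation}
The expectation of the flow solves the backward equation dual to (\ref{hier}). Therefore $Z_1(t)=\sum_n\EE y_n\,Z_n(0)$ for every bounded solution.

For $\gamma=0$ this shows that $Z_1(t)$ is bounded and analytic in the strip, so we can move the $\w$ integral to $\im\w=b$. The same is allowed for $Z_1^*$. Indeed, for $D>0$ the bounded stationary solution decays rapidly in $n$, and the difference $u_n$ of two such solutions obeys $\sum_n(\re\sigma+nD)|u_n|^2=0$. It is thus unique, and so continuous, up to $\re\sigma=0$. From now on $\re\sigma=b$ in both cases.

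Extend $H$ by the value $Q$ to $t<0$. Let $\zeta_H$ be the solution of (\ref{ric}) started at $t=-\infty$, which exists by (\ref{mem}), and put $\mathcal Z[H]=\int\EE\zeta_H\,d\mu$. Then $Z_n^*=\EE\zeta_Q^n$, and (\ref{mem}) gives
\begin{equation}\label{closed}
H(t)=\frac QF\bigl(\mathcal Z[H](t)+e(t)\bigr),\qquad |e(t)|\le2d\,e^{-bt}.
\end{equation}

\emph{Expansion of the response.} For $|H|\le2Q$ we have $d|\zeta|^2/dt\le-2b|\zeta|^2+2a(1-|\zeta|^2)$, so $1-|\zeta_H|^2\ge b/(a+b)$. By (\ref{contr}), the propagator of the variational equation along $\zeta_H$ is bounded by $(1+a/b)e^{-b(t-t')}$.

Put $\|h\|_t=\sup_{t'\le t}e^{-b(t-t')/4}|h(t')|$, and consider $H=Q(1+\epsilon h)$ for $0\le\epsilon\le1$, where $|1+h|\le2$. The first two $\epsilon$-derivatives $\zeta_1,\zeta_2$ of $\zeta_H$ solve the variational equation with the sources
\[
\tfrac a2(h-\bar h\zeta^2),\qquad -2a\bar h\zeta\zeta_1-A\bar H\zeta_1^2 .
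\]
Hence $\|\zeta_1\|_t\le C(1+A)^2\|h\|_t$ and $|\zeta_2(t)|\le C(1+A)^6\|h\|_t^2$. Averaging gives
\begin{equation}\label{exp}
F^{-1}\mathcal Z[Q(1+h)](t)=1+(K\star h)(t)+O(\|h\|_t^2),
\end{equation}
where $\star$ is convolution in time. The kernel $K$ is a real $2\times2$ matrix acting on $\mathbb C=\mathbb R^2$, with $|K(t)|\le Ce^{-bt}$. The symmetry $\mathcal Z[e^{\ii\Theta}H]=e^{\ii\Theta}\mathcal Z[H]$ implies $\int_0^\infty K(t)\,\ii\,dt=\ii$.

By (\ref{mem}), $\zeta_Q(t)$ is within $2e^{-bt_0}$ of the solution started from $z$ at time $t-t_0$. So $\zeta_Q\to z$ in probability as $D\to0$. By dominated convergence $F$ is continuous at $D=0$, and so is $K$ in the norm of $L^1(e^{bt/4}dt)$.

\emph{The linear part.} Let $\Delta=I-\hat K$, where the hat denotes the Laplace transform. For $D=0$ this is the matrix of Sec.~\ref{sec:char}. Its second column vanishes at $\la=0$, so
\[
\Delta_1=\Delta\,\mathrm{diag}(1,\,1+b/\la)
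\]
is again $I$ plus the transform of a kernel bounded by $Ce^{-bt}$. For $D=0$ we have $\det\Delta_1=(\la+b)E/(2|F|^2)$. This has no zeros in $\re\la\ge0$ by Theorem~\ref{th1}(b), and it tends to $1$ at infinity. It is therefore bounded away from zero in $\re\la\ge-\nu$ for some $\nu\in(0,b/4]$, and the same is true for small $D$.

By the Paley-Wiener theorem for Volterra equations \cite{GLS90}, $\Delta_1^{-1}-I$ is the transform of a kernel in $L^1(e^{\nu t}dt)$. Its norm is bounded for small $D$, by continuity of inversion. Consequently, if $q-K\star q=R$ and $q=0$ for $t<0$, then
\begin{equation}\label{volt}
q_1=W_1,\qquad q_2=W_2+b\int_0^tW_2\,dt',\qquad |W(t)|\le C\varrho(t)e^{-\nu t},
\end{equation}
where $\varrho(t)=\sup_{0\le t'\le t}e^{\nu t'}|R(t')|$.

\emph{Closing the estimate.} Write $H=Qe^{q}$, as long as $|q_1|\le\ln2$. At a given time $t$ rotate (\ref{closed}) by the constant angle $-q_2(t)$, and apply (\ref{exp}) with $h=e^{\tilde q}-1$, where $\tilde q(t')=q(t')-\ii q_2(t)$. Since $K\star\ii=\ii$, the result is
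\[
q-K\star q=R,\qquad |R(t)|\le C\bigl(\|\tilde q\|_t^2+de^{-bt}\bigr).
\]
By (\ref{volt}), $|\tilde q(t')|\le C\varrho(t)e^{-\nu t'}$ for all $t'\le t$. Because $\nu\le b/4$, this gives $\|\tilde q\|_t\le C\varrho(t)e^{-\nu t}$, and so $\varrho\le C(d+\varrho^2)$. The function $\varrho$ is continuous and $\varrho(0)=O(d)$. For small $d$ it therefore stays $O(d)$ for all times, and $|q_1|$ stays below $\ln2$. Equation (\ref{volt}) now gives the assertion, with $\Theta=b\int_0^\infty W_2\,dt$.
\end{proof}

\section{Examples of parameter distributions}\label{sec:ex}

\emph{Frequencies.} For identical frequencies ($\Gamma=0$) and for a Lorentzian of half-width $\Gamma$, we have $-G''/G'=2/(s+\Gamma)$. For the uniform distribution on $[-\Gamma,\Gamma]$, we have $-G''/G'=(s+\ii\Gamma)^{-1}+(s-\ii\Gamma)^{-1}$. In all these cases (C) holds. At the level of Eq.~(\ref{hier}), Lorentzian frequencies are the same as identical frequencies with $\gamma$ increased by $\Gamma$. So Theorems~\ref{th1}(b) and \ref{th2} apply to them, for initial moments that are bounded and analytic in $\im\w>0$.

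For the standard Gaussian put $G_n=\int_0^\infty t^ne^{-st-t^2/2}dt$, so that $G'=-G_1$ and $G''=G_2$. Integration by parts gives $nG_{n-1}=sG_n+G_{n+1}$. Hence $j_n=\re(G_n\bar G_{n+1})/n!$ obeys
\[
j_{n-1}=j_n+|G_n|^2\re s/n! .
\]
At $s=0$ all $j_n$ are equal. For $s\in\HH$ we have $|G_n(s)|/G_n(0)\to0$ as $n\to\infty$, because the weight $t^ne^{-t^2/2}$ moves to infinity. Thus $j_n\to0$, so $j_1>0$, which is (C).

\emph{Coupling factors.} For a gamma distribution, $x=\ln A$ has a density proportional to $\exp(kx-e^x/\theta)$, so (L) holds. It also holds for lognormal, Weibull and uniform distributions, and for power laws on an interval or a half-line. Multiplying the density by a power of $A$ preserves (L). Theorem~\ref{th1}(a) therefore covers the mean-field description of uncorrelated networks, where $A$ and $B$ are proportional to the degree, for power-law degrees with finite variance.

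The density $p(A)=A\theta^{-2}e^{-A/\theta}$ is the one used in \cite{VMP14}. With Gaussian frequencies (Fig.~2 there), the rotating state exists precisely for
\[
\e>\frac{\cos\delta}{\pi\theta\,g(\W_c)},\qquad \tan\delta=-\mathrm{erfi}(\W_c/\sqrt2),\qquad |\delta|<\pi/2 .
\]
It is unique and nonlinearly stable throughout this region. With identical frequencies (Fig.~3 there), all rotating states are spectrally stable.

\emph{An oscillatory instability.} Condition (L) cannot be dropped. Take $\w=\gamma=D=0$ and $\W=Q=1$. Then (\ref{FM}) gives $E=\bar FM+FM^\#$. Give weight $1/2$ to each of $A=5/3$ and $A=5/4$. These groups are locked, with $\eta=4/3$, $z=(4-3\ii)/5$ and $\eta=3/4$, $z=(3-4\ii)/5$. Thus
\[
F=\frac7{10}(1-\ii),\qquad E=E_0(\la)=\frac{49}{50}\Bigl[\frac1{\la+4/3}+\frac1{\la+3/4}\Bigr].
\]
Add a third group with $A=A_3<1$ and a small weight $\epsilon$. It drifts, with $\eta=\ii y$, $y=(1-A_3^2)^{1/2}$, and $z=-\ii|z_3|$. The term $\epsilon F\bar z/(\la-\ii y)$ in $E$ creates a root
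\[
\la=\ii y-\epsilon\,\frac{7(1+\ii)|z_3|}{10\,E_0(\ii y)}+O(\epsilon^2).
\]
Now $E_0(\ii)$ is a positive multiple of $24-25\ii$, and $\re[(1+\ii)/(24-25\ii)]<0$. So $\re\la>0$ if $A_3$ is small and $\epsilon$ is then taken small enough. By continuity the root persists for small $\gamma>0$. This state is unstable although (C) holds and $J>0$.

\section{Conclusion}

The function that gives the rotating states of the model in a parametric form also determines their characteristic equation, for any joint distribution of the parameters. For independent parameters satisfying (L) and a third-moment condition, convexity of the Cauchy transform is necessary and sufficient for spectral stability of all these states, at all couplings, phase shifts and levels of Cauchy noise. For Gaussian and Lorentzian frequencies the rotating state is unique and attracts small perturbations exponentially, also under weak Gaussian noise.

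These results are local: we do not claim convergence from arbitrary initial data. They also do not reach Gaussian noise of arbitrary intensity, where the identity (\ref{FM}) is lost. For correlated parameters, such as the geometric arrangement in \cite{VMP14}, Proposition~\ref{prop} gives an exact test, which has to be evaluated case by case.

\end{document}
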